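\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Well-separated spherical designs by minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bondarenko, Radchenko, and Viazovska that $S^d$ carries a well-separated $N$-point spherical $t$-design whenever $N>C_dt^d$. The design is found by minimizing a sum of squares over a product of small spherical caps.
\end{abstract}

\section{Introduction}

Equal-weight quadrature and packing are two classical ways of asking for an even distribution of points on a sphere. It is known that one configuration can be of optimal order for both problems. The purpose of this paper is to prove this fact by elementary means.

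Write $(x,y)$ for the scalar product in $\R^{d+1}$, $S^d$ for the unit sphere of this space, and $\mu_d$ for the rotation invariant probability measure on $S^d$. Following Delsarte, Goethals, and Seidel~\cite{DGS}, we call $x_1,\ldots,x_N\in S^d$ a \emph{spherical $t$-design} if every polynomial $P$ on $\R^{d+1}$ of degree at most $t$ satisfies
$$
\frac1N\sum_{j=1}^NP(x_j)=\int_{S^d}P\,d\mu_d .
$$
For fixed $d$, such a set must have at least a constant multiple of $t^d$ points~\cite{DGS}. Seymour and Zaslavsky~\cite{SZ} showed that designs always exist. Korevaar and Meyers~\cite{KM} obtained designs with $O(t^{(d^2+d)/2})$ points and conjectured that $O(t^d)$ points suffice. Bondarenko, Radchenko, and Viazovska~\cite{BRV1} settled the conjecture.

\medskip
\noindent{\bf Theorem A.} \emph{There is a constant $C_d$ such that $N$-point spherical $t$-designs in $S^d$ exist for all $t\in\N$ and all $N\ge C_dt^d$.}
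\medskip

A comparison of areas shows that among any $N\ge2$ points of $S^d$ some two are at distance $O(N^{-1/d})$. A family of configurations is called \emph{well-separated} if its minimal distances are of exactly this order. In~\cite{BRV2} the same authors strengthened Theorem~A as follows.

\begin{theorem}\label{main}
Let $d\ge2$. There are $C_d>0$ and $\lambda_d>0$, depending on $d$ alone, with the following property. Whenever $t\in\N$ and $N>C_dt^d$, some spherical $t$-design $x_1,\ldots,x_N\in S^d$ satisfies
$$
|x_i-x_j|\ge\lambda_dN^{-1/d},\qquad 1\le i<j\le N.
$$
\end{theorem}

The proof in~\cite{BRV2} constructs equal-area partitions with geodesically convex cells. It then moves one point in each cell, continuously with respect to a polynomial, and concludes by Marcinkiewicz--Zygmund inequalities and the Brouwer degree. We know of no other proof, and the recent extension to nested designs by Xiao and Zhuang~\cite{XZ} rests on the same construction. The proof below needs none of these ingredients, and it does not use Theorem~A. The only result we quote is Bernstein's inequality for trigonometric polynomials.

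Several ideas are borrowed. The function that we minimize was studied by Sloan and Womersley~\cite{SW}. They showed that its stationary configurations with covering radius below $1/(t+1)$ are designs, and they suggested this as a route to the Korevaar--Meyers conjecture. The plan of weighing a gain in the direction of the gradient against a quadrature error, both measured by $\int|\nabla P|\,d\mu_d$, comes from~\cite{BRV1,BRV2}. Xu and Xu~\cite{XX}, working on $S^2$ with the degree method, used centers of mass to cancel the linear part of the quadrature error, and derived their sampling estimates from Bernstein's inequality for rotations. We use both devices. Adjusting the areas of cells along a tree follows Gigante and Leopardi~\cite{GL}.

We add two observations. The first is that if each point is confined to a small cap, then the Lagrange conditions at a minimum supply the gain, so no topological argument is required. The second is that the center of mass of a cell can be replaced by a regular polygon around it. The radii of these polygons can be chosen to separate all the vertices, so the shape of the cells does not matter.

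Section~\ref{var} reduces Theorem~\ref{main} to a suitable choice of the caps. In Section~\ref{aux} we construct their centers and estimate the local oscillation of a polynomial. Section~\ref{proof} completes the proof.

\section{Application of a variational principle}\label{var}

Let $\dist(x,y)=\arccos(x,y)$ be the geodesic distance on $S^d$, and let $A(x,s)$ be the closed cap $\{y\in S^d:\dist(x,y)\le s\}$. The spherical gradient of a polynomial $P$ is the tangent vector field
$$
\nabla P(x)=\frac{\partial P}{\partial x}(x)-\Big(x,\frac{\partial P}{\partial x}(x)\Big)x,\qquad x\in S^d,
$$
where $\partial P/\partial x$ is the gradient in $\R^{d+1}$. If $P$ has degree at most $t$, then the components of $\nabla P$ have degree at most $t+1$.

Let $\p_t$ be the space of polynomials on $S^d$ of degree at most $t$ with mean zero, and fix an orthonormal basis $Q_1,\ldots,Q_D$ of $\p_t$. For $X=(x_1,\ldots,x_N)\in(S^d)^N$ put
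$$
w_k=\frac1N\sum_{j=1}^NQ_k(x_j),\qquad E(X)=\sum_{k=1}^Dw_k^2,\qquad P_X=\sum_{k=1}^Dw_kQ_k\in\p_t .
$$
Thus $E(X)\ge0$, with equality exactly when $X$ is a $t$-design. Directly from the definitions,
\begin{equation}\label{energy}
E(X)=\frac1N\sum_{j=1}^NP_X(x_j),\qquad \nabla_{x_j}E(X)=\frac2N\,\nabla P_X(x_j).
\end{equation}

Take any $y_1,\ldots,y_N\in S^d$ and $0<\rho<\pi/2$, and let $X$ minimize $E$ on the compact set $A(y_1,\rho)\times\cdots\times A(y_N,\rho)$. We claim that $P=P_X$ satisfies, for $j=1,\ldots,N$,
\begin{equation}\label{lagrange}
x_j\in A(y_j,\rho)\quad\text{and}\quad(\nabla P(x_j),\,y_j-x_j)=|\nabla P(x_j)|\sin\rho .
\end{equation}
This is trivial if $\nabla P(x_j)=0$. Otherwise, by~\eqref{energy} and minimality, $x_j$ lies on the boundary of its cap, and $\nabla P(x_j)$ is a positive multiple of the inner unit normal $\nu=(y_j-x_j\cos\rho)/\sin\rho$. Since $(\nu,x_j)=0$ and $(\nu,y_j)=\sin\rho$, the claim follows.

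It therefore suffices to find a radius $\rho$ of order $N^{-1/d}$ and points $y_j$ at mutual distances at least $3\rho$, such that~\eqref{lagrange} implies $\sum_jP(x_j)\le0$ for every $P\in\p_t$. Indeed, \eqref{energy} then gives $E(X)=0$, so $X$ is a $t$-design, and its points are at least $\rho$ apart.

\section{Partitions, polygons, and oscillation}\label{aux}

For $N\ge4$ define $r\in(0,\pi/2]$ by
$$
\mu_d(A(x,r))=2/N .
$$
The measure of a cap of radius $s\le\pi$ is proportional to $\int_0^s\sin^{d-1}\theta\,d\theta$. Hence
\begin{equation}\label{radius}
\alpha_dN^{-1/d}\le r\le\beta_dN^{-1/d}
\end{equation}
with positive constants depending only on $d$. Since $|\sin13\theta|\le13|\sin\theta|$, the same formula gives
\begin{equation}\label{count}
N\mu_d(A(x,13r))\le M,\qquad\text{where } M:=2\cdot13^d .
\end{equation}

The centers $y_j$ will be supplied by the next statement, which does not involve polynomials.

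\begin{proposition}\label{points}
Let $d\ge2$ and $r\le1/20$. There exist a partition of $S^d$ into measurable sets $R_1,\ldots,R_n$, points $c_1,\ldots,c_n\in S^d$, and disjoint finite sets $Y_1,\ldots,Y_n\subset S^d$ such that:\\
(i) $Y_i$ has exactly $N\mu_d(R_i)$ points, $Y_i\subset A(c_i,r)$, and $R_i\subset A(c_i,10r)$;\\
(ii) the vectors $\int_{R_i}x\,d\mu_d(x)$ and $\sum_{y\in Y_i}y$ are multiples of $c_i$;\\
(iii) the $N$ points of $Y_1\cup\cdots\cup Y_n$ are at mutual distances at least $r/M^2$.
\end{proposition}

We begin with the partition.

\begin{lemma}\label{partition}
There exist points $z_1,\ldots,z_n\in S^d$ and a partition of $S^d$ into measurable sets $R_i\subset A(z_i,5r)$ such that each $m_i:=N\mu_d(R_i)$ is an integer and $m_i\ge2$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_n$ be a maximal set of points with mutual distances greater than $2r$. Assigning each point of $S^d$ to the nearest $z_i$, and breaking ties by the index, we get a partition with
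$$
A(z_i,r)\subset R_i\subset A(z_i,2r).
$$
Join $i$ and $l$ by an edge if $\dist(z_i,z_l)\le4r$. The closed caps $A(z_i,2r)$ cover the connected set $S^d$, so this graph is connected. Renumber the vertices in order of nonincreasing graph distance from a fixed vertex. Then each $i<n$ has a neighbor $i'>i$.

For $i=1,\ldots,n-1$ in turn, move a subset of $A(z_i,r)$ from $R_i$ to $R_{i'}$ so as to round $N\mu_d(R_i)$ down to an integer. This is possible because $R_i$ has lost nothing before this step, and so it contains the cap $A(z_i,r)$ of measure $2/N$. For the same reason the resulting integer $m_i$ is at least $2$. Later steps do not change $R_i$, and the piece that was moved lies in $A(z_{i'},5r)$. At the end $m_n=N-m_1-\cdots-m_{n-1}$ is an integer too, and $m_n\ge2$ because $R_n\supset A(z_n,r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{points}]
Take the partition of Lemma~\ref{partition} and put $b_i=\int_{R_i}x\,d\mu_d(x)$. We have $(b_i,z_i)\ge\mu_d(R_i)\cos5r>0$ and $|b_i|\le\mu_d(R_i)$. Hence $c_i:=b_i/|b_i|$ lies in $A(z_i,5r)$, and $R_i\subset A(c_i,10r)$.

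As $d\ge2$, we can pick orthonormal vectors $u_i,u_i'$ orthogonal to $c_i$. Let $Y_i$ be the regular polygon with vertices
$$
c_i\cos\theta_i+\Big(u_i\cos\frac{2\pi k}{m_i}+u_i'\sin\frac{2\pi k}{m_i}\Big)\sin\theta_i,\qquad k=1,\ldots,m_i,
$$
where $\theta_i$ is one of the $M$ numbers $r/M,2r/M,\ldots,r$. Since $m_i\ge2$, properties (i) and (ii) hold for any choice of $\theta_i$.

If $\dist(c_l,c_i)\le3r$, then $R_l\subset A(c_i,13r)$. So~\eqref{count} yields
\begin{equation}\label{near}
\sum_{l:\ \dist(c_l,c_i)\le3r}m_l\le M .
\end{equation}
In particular $m_i\le M$, and the distance between two vertices of $Y_i$ is at least
$$
2\sin\theta_i\,\sin\frac{\pi}{m_i}\ge2\cdot\frac{2r}{\pi M}\cdot\frac2M>\frac r{M^2}.
$$

Now choose $\theta_1,\theta_2,\ldots$ successively. At step $i$, say that a point $y\in Y_l$, $l<i$, forbids the value $\theta$ if $|\dist(y,c_i)-\theta|<r/(2M)$. Each point forbids at most one of the $M$ values. If it forbids one, then $\dist(y,c_i)<2r$, and hence $\dist(c_l,c_i)\le3r$. By~\eqref{near} there are at most $M-m_i<M$ such points, so we can take for $\theta_i$ a value that is not forbidden. By the triangle inequality, all vertices of $Y_i$ are then at distance at least $r/(2M)\ge r/M^2$ from all earlier points. This proves (iii).
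\end{proof}

We also need Bernstein's inequality in $L^1$; see~\cite[Chapter~X, \S3]{Z}.

\medskip
\noindent{\bf Theorem B.} \emph{Every trigonometric polynomial $T$ of degree at most $m$ satisfies}
$$
\int_0^{2\pi}|T'(\theta)|\,d\theta\le m\int_0^{2\pi}|T(\theta)|\,d\theta .
$$

It implies that a polynomial of degree $m$ varies little, on average, over distances much smaller than $1/m$. Estimates of this kind are well known (compare~\cite{MNW} and~\cite[Lemma~2]{BRV2}), and we include a direct proof.

\begin{lemma}\label{osc}
Let the components of $V:S^d\to\R^{d+1}$ be polynomials of degree at most $m$, and let $0<s\le1/m$. Then
$$
\int_{S^d}\max_{y\in A(x,s)}|V(y)-V(x)|\,d\mu_d(x)\le L_d\,ms\int_{S^d}|V|\,d\mu_d,
$$
where $L_d=(d+1)e^q$ and $q=d(d+1)/2$.
\end{lemma}

\begin{proof}
For a skew-symmetric matrix $W$ and a polynomial $Q$ put
$$
D_WQ(x)=\Big(\frac{\partial Q}{\partial x}(x),\,Wx\Big),\qquad\text{so that}\quad\frac d{d\theta}Q(e^{\theta W}x)=(D_WQ)(e^{\theta W}x).
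$$
The operator $D_W$ is linear in $W$ and does not raise the degree. Let $D_1,\ldots,D_q$ correspond to the matrices $e_ke_l^{T}-e_le_k^{T}$, $k<l$, which generate the rotations of the coordinate planes. If $W$ is one of these and $Q$ has degree at most $m$, then $Q(e^{\theta W}x)$ is a trigonometric polynomial in $\theta$ of degree at most $m$. Apply Theorem~B to it and integrate over $x$. By the rotation invariance of $\mu_d$ we get
\begin{equation}\label{bern}
\|D_aQ\|_1\le m\|Q\|_1,\qquad a=1,\ldots,q,
\end{equation}
where $\|\cdot\|_1$ is the norm of $L^1(\mu_d)$.

Any $y\in A(x,s)$ can be written as $y=x\cos\theta+u\sin\theta=e^{\theta W}x$, where $0\le\theta\le s$, $u$ is a unit vector orthogonal to $x$, and $W=ux^{T}-xu^{T}$. The entries of $W$ lie in $[-1,1]$, so $D_W$ is a linear combination of the $D_a$ with coefficients in $[-1,1]$. Expanding the entire function $\theta\mapsto Q(e^{\theta W}x)$ in its Taylor series, we find
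$$
|Q(y)-Q(x)|=\Big|\sum_{p\ge1}\frac{\theta^p}{p!}D_W^pQ(x)\Big|\le\sum_{p\ge1}\frac{s^p}{p!}\sum_{a_1,\ldots,a_p=1}^q|D_{a_1}\cdots D_{a_p}Q(x)| .
$$
The right-hand side does not depend on $y$. By~\eqref{bern}, its integral over $x$ is at most $(e^{qms}-1)\|Q\|_1\le e^qms\|Q\|_1$. It remains to add these estimates for the $d+1$ components of $V$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

By~\eqref{radius} we can choose $C_d\ge4$ so that $N>C_dt^d$ implies
\begin{equation}\label{small}
(t+1)\,r\le\frac1{5400\,M^2L_d}.
\end{equation}
Take $R_i$, $c_i$, $Y_i$ from Proposition~\ref{points}, let $y_1,\ldots,y_N$ be the points of $Y_1\cup\cdots\cup Y_n$, and put
$$
\rho=\frac r{3M^2}.
$$
The points $y_j$ are at least $3\rho$ apart. Hence any points $x_j\in A(y_j,\rho)$ satisfy $\dist(x_i,x_j)\ge\rho$ for $i\ne j$, and so
$$
|x_i-x_j|\ge\frac{2\rho}\pi\ge\lambda_dN^{-1/d},\qquad\text{where }\lambda_d:=\frac{2\alpha_d}{3\pi M^2}.
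$$
In view of Section~\ref{var}, only the following lemma is left to prove.

\begin{lemma}\label{last}
If $P\in\p_t$ and $x_1,\ldots,x_N$ satisfy~\eqref{lagrange}, then $\sum_{j=1}^NP(x_j)\le0$.
\end{lemma}

\begin{proof}
Fix $i$ and put
$$
v=\nabla P(c_i),\qquad\omega_i=\max_{x\in A(c_i,10r)}|\nabla P(x)-v| .
$$
Note that $(v,c_i)=0$. Integrating $\nabla P-v$ along the shortest arc from $c_i$ to $x$, we obtain
\begin{equation}\label{taylor}
|P(x)-P(c_i)-(v,x)|\le10r\omega_i,\qquad x\in A(c_i,10r).
\end{equation}
By Proposition~\ref{points}(ii), the function $(v,x)$ has integral zero over $R_i$ and sum zero over $Y_i$. The first of these facts and~\eqref{taylor} give
\begin{equation}\label{cell}
\int_{R_i}P\,d\mu_d\ge\mu_d(R_i)\big(P(c_i)-10r\omega_i\big).
\end{equation}

Let $y_j\in Y_i$. Then $x_j\in A(c_i,2r)$, so $|\nabla P(x_j)-v|\le\omega_i$. Also $|y_j-x_j|\le\rho$. Replacing $\nabla P(x_j)$ by $v$ on both sides of the identity in~\eqref{lagrange}, we get
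$$
(v,y_j-x_j)\ge|v|\sin\rho-2\rho\,\omega_i .
$$
Together with~\eqref{taylor} and $\rho\le r$, this shows that
$$
P(x_j)\le P(c_i)+(v,y_j)-|v|\sin\rho+12r\omega_i .
$$
Sum this over the $N\mu_d(R_i)$ points of $Y_i$, divide by $N$, and subtract~\eqref{cell}. The terms $(v,y_j)$ add up to zero, and we are left with
\begin{equation}\label{local}
\frac1N\sum_{j:\,y_j\in Y_i}P(x_j)-\int_{R_i}P\,d\mu_d\le\mu_d(R_i)\big(22r\omega_i-|v|\sin\rho\big).
\end{equation}

Now put $\omega(x)=\max_{y\in A(x,20r)}|\nabla P(y)-\nabla P(x)|$. For $x\in R_i$ the cap $A(x,20r)$ contains $A(c_i,10r)$, and so
$$
\omega_i\le2\omega(x),\qquad|v|\ge|\nabla P(x)|-\omega(x).
$$
Thus the right-hand side of~\eqref{local} is at most $\int_{R_i}(45r\omega-|\nabla P|\sin\rho)\,d\mu_d$. We sum over $i$ and recall that $P$ has mean zero. By~\eqref{small}, Lemma~\ref{osc} applies with $V=\nabla P$, $m=t+1$, and $s=20r$. Therefore
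\begin{align*}
\frac1N\sum_{j=1}^NP(x_j)&\le45r\int_{S^d}\omega\,d\mu_d-\sin\rho\int_{S^d}|\nabla P|\,d\mu_d\\
&\le\big(900L_d(t+1)r^2-\sin\rho\big)\int_{S^d}|\nabla P|\,d\mu_d .
\end{align*}
Finally, \eqref{small} gives $900L_d(t+1)r^2\le r/(6M^2)=\rho/2\le\sin\rho$. This proves Lemma~\ref{last}, and with it Theorem~\ref{main}.
\end{proof}

\noindent{\bf Remark.} Minimality was used only through~\eqref{lagrange}. Consequently every local minimum of $E$ on $A(y_1,\rho)\times\cdots\times A(y_N,\rho)$ is a well-separated $t$-design, and so is every configuration in this set that satisfies the first-order conditions for a minimum.

\begin{thebibliography}{99}

\bibitem{BRV1} A.~Bondarenko, D.~Radchenko, and M.~Viazovska, \emph{Optimal asymptotic bounds for spherical designs}, Ann. of Math. (2) {\bf 178} (2013), 443--452.

\bibitem{BRV2} A.~Bondarenko, D.~Radchenko, and M.~Viazovska, \emph{Well-separated spherical designs}, Constr. Approx. {\bf 41} (2015), 93--112; arXiv:1303.5991.

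\bibitem{DGS} P.~Delsarte, J.~M.~Goethals, and J.~J.~Seidel, \emph{Spherical codes and designs}, Geom. Dedicata {\bf 6} (1977), 363--388.

\bibitem{GL} G.~Gigante and P.~Leopardi, \emph{Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces}, Discrete Comput. Geom. {\bf 57} (2017), 419--430.

\bibitem{KM} J.~Korevaar and J.~L.~H.~Meyers, \emph{Spherical Faraday cage for the case of equal point charges and Chebyshev-type quadrature on the sphere}, Integral Transform. Spec. Funct. {\bf 1} (1993), 105--117.

\bibitem{MNW} H.~N.~Mhaskar, F.~J.~Narcowich, and J.~D.~Ward, \emph{Spherical Marcinkiewicz--Zygmund inequalities and positive quadrature}, Math. Comp. {\bf 70} (2001), 1113--1130.

\bibitem{SZ} P.~D.~Seymour and T.~Zaslavsky, \emph{Averaging sets: a generalization of mean values and spherical designs}, Adv. Math. {\bf 52} (1984), 213--240.

\bibitem{SW} I.~H.~Sloan and R.~S.~Womersley, \emph{A variational characterisation of spherical designs}, J. Approx. Theory {\bf 159} (2009), 308--318.

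\bibitem{XZ} Y.~Xiao and X.~Zhuang, \emph{Uniformly well-separated nested spherical designs}, arXiv:2612.15877 (2026).

\bibitem{XX} Zhiqiang Xu and Zili Xu, \emph{Spherical $t$-designs on $\mathbb S^2$ with $54t^2$ points}, arXiv:2609.15016 (2026).

\bibitem{Z} A.~Zygmund, \emph{Trigonometric Series}, Vol.~II, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
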